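\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks[2]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\db}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
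\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Triviality of Hartree Gibbs measures]{Triviality of Gibbs measures for the Hartree equation in dimensions four and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H30, 81T08, 35Q55}
\keywords{Gibbs measure; Hartree equation; triviality; Coulomb potential; screening}

\begin{abstract}
We consider the Gibbs measure for the defocusing Hartree equation on $\T^d$ with $d\ge4$, where the Gaussian free field has no Wick square. We prove that the measure is trivial: for every choice of the mass counterterm, each weak limit of the truncated Gibbs measures is a massive Gaussian free field or the point mass at zero. In four dimensions this holds for potentials of positive type up to and including the Coulomb potential, and in higher dimensions it holds for smooth potentials of positive type. All these models are subcritical by power counting. We also determine the window of counterterms which produces each mass, and show that the Wick-ordered Coulomb measures on $\T^4$ have no weak limit point.
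\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Triviality of Hartree Gibbs measures}

This paper concerns the defocusing Hartree equation
\begin{align*}
i\partial_tu+\Delta u=(V*|u|^2)u
\end{align*}
on the torus $\T^d=(\R/2\pi\Z)^d$, equipped with the normalized Lebesgue measure. The potential $V$ is real and even, and its Fourier coefficients satisfy
\begin{align}\label{pos}
V_k\ge0\quad\text{for all }k\in\Z^d,\qquad V_0>0.
\end{align}
The flow conserves the mass $\|u\|_{L^2}^2$ and the Hamiltonian
\begin{align*}
H(u)=\int_{\T^d}|\nabla u|^2dx+\frac12\int_{\T^d}(V*|u|^2)|u|^2dx.
\end{align*}
Its Gibbs measure with chemical potential $a$ is the formal expression
\begin{align}\label{gibbs}
d\rho(u)=Z^{-1}\exp\big(-H(u)+a\|u\|_{L^2}^2\big)\prod_{x\in\T^d}du(x).
\end{align}

For $d=2,3$, one gives a meaning to \eqref{gibbs} by truncating the frequencies and letting $a$ diverge with the truncation. Bourgain \cite{Bo} did this for sufficiently regular $V$. The resulting non-Gaussian measure describes a mean-field Bose gas near condensation \cite{LNR,FKSS}. On $\T^3$, Bringmann \cite{Br} and Oh, Okamoto, and Tolomeo \cite{OOT1} constructed renormalized Hartree measures with $V_k\sim\jb{k}^{-\beta}$ for every $\beta>0$.

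Power counting suggests that the construction should continue above three dimensions. The dimensionless strength of the interaction at frequency $N$ is $N^{d-4-\beta}$. Thus the Coulomb interaction on $\T^4$, for which $\beta=2$, is as subcritical as the $\Phi^4_2$-model, and a smooth potential is subcritical in every dimension. However, the constructions above all start from the Wick square of the Gaussian free field. The integral of the truncated Wick square has variance
\begin{align}\label{bubble}
\Pi_N=\sum_{|n|\le N}\jb{n}^{-4}\sim
\begin{cases}
\log N,&d=4,\\
N^{d-4},&d\ge5.
\end{cases}
\end{align}
So the interaction is undefined under the free field when $d\ge4$, however smooth $V$ is. This alone does not decide whether the truncated measures have a non-Gaussian limit. The $\Phi^4_3$-interaction also has infinite variance, and in that case such a limit exists.

We decide the question in the following cases. The precise statement is Theorem \ref{THM:main}.

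\begin{theorem}
Let $d=4$ and let $V$ be at most as singular as the Coulomb potential, or let $d\ge5$ and let $V$ be smooth. Then no renormalization of the chemical potential turns \eqref{gibbs} into a non-Gaussian measure. The possible limits are massive Gaussian free fields and the point mass at zero.
\end{theorem}

\subsection{Main results}

Write $e_n(x)=e^{in\cdot x}$ and $u=\sum_nu_ne_n$. Let $E_N$ be the complex span of $\{e_n:|n|\le N\}$ and let $\pi_N$ be the orthogonal projection onto $E_N$. Given any real sequence $a_N$, the truncated Gibbs measure is
\begin{align}\label{rhoN}
d\rho_N(u)=Z_N^{-1}\exp\big(-H(u)+a_N\|u\|_{L^2}^2\big)\,du,
\end{align}
where $du$ is the Lebesgue measure on $E_N$. It is a probability measure by \eqref{pos}. For $m>0$, let $\mu_m$ be the Gaussian free field of mass $m$, that is, the law of
\begin{align*}
\sum_{n\in\Z^d}\frac{g_n}{(m^2+|n|^2)^{1/2}}e_n,
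\end{align*}
where the $g_n$ are independent standard complex Gaussians, $\E|g_n|^2=1$.

\begin{theorem}\label{THM:main}
Assume \eqref{pos}, and assume that either
\begin{align*}
d=4\ \text{ and }\ V_k\les\jb{k}^{-2},\qquad\text{or}\qquad d\ge5\ \text{ and }\ V\in C^\infty(\T^d).
\end{align*}
There is a sequence $a_N^*$, depending only on $V$, with the following property. Fix $s>d/2$, regard $\rho_N$ as a measure on $H^{-s}(\T^d)$, and set
\begin{align*}
b_N=\frac{a_N^*-a_N}{V_0\,\Pi_N}.
\end{align*}
Suppose that $b_N\to b\in[-\infty,\infty]$ along a subsequence. Then the following hold along that subsequence.
\begin{itemize}
\item[(i)] \textup{(critical window).} If $0<b<\infty$, then $\rho_N$ converges weakly to $\mu_{\sqrt b}$.
\item[(ii)] \textup{(below the window).} If $b=\infty$, then $\rho_N$ has no weak limit point other than $\delta_0$.
\item[(iii)] \textup{(above the window).} If $b\le0$, then $\rho_N$ has no weak limit point.
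\end{itemize}
In particular, for every sequence $a_N$, every weak limit point of $\rho_N$ is Gaussian.
\end{theorem}

The case $d=4$ includes the Coulomb potential $V_k=|k|^{-2}$, $k\ne0$, with any $V_0>0$. It also includes the Bessel potential $V_k=\jb{k}^{-2}$ and all positive multiples of these. No smallness is assumed.

One may instead Wick order the whole quartic interaction, which requires a nonlocal counterterm. For the Coulomb potential this does not even give tightness.

\begin{theorem}\label{THM:wick}
Let $d=4$, assume \eqref{pos} and $V_k\les\jb{k}^{-2}$, and suppose that $\sum_kV_k\jb{k}^{-2}=\infty$. Then the Wick-ordered measures
\begin{align*}
Z_N^{-1}\exp\Big(-\frac12\int_{\T^4}\wick{(V*|u|^2)|u|^2}\,dx\Big)\,d\big((\pi_N)_\#\mu_1\big)(u)
\end{align*}
have no weak limit point on $H^{-s}(\T^4)$, for any $s>2$.
\end{theorem}

The mechanism behind both theorems is screening. The high frequencies can change the $k$-th Fourier coefficient of $|u|^2$ by an amount $t$ at an entropy cost of order $|t|^2/\Pi_N$. They therefore cancel almost all of the density created by the low frequencies, and the latter interact through
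\begin{align}\label{screen}
\frac{V_k}{1+\Pi_NV_k}
\end{align}
in place of $V_k$. This tends to zero exactly when $d\ge4$.

Most of the paper is devoted to the four-dimensional case, where \eqref{screen} decays only like $1/\log N$. A variational argument bounds the relative entropy of $\rho_N$ by a power of $\log N$, which is too large to exploit this decay directly. We therefore proceed in two stages. First we integrate out all frequencies above a scale $\Lambda$ with $\log\Lambda\sim(\log\log N)^2$. We show that the result is close in total variation to another Hartree measure, whose potential is screened. Then we apply the same variational argument to this measure. The loss is now a power of $\log\log N$, and the nonlinear term disappears from the integration by parts formula.

\begin{remark}
The potential is fixed throughout, so we do not consider a renormalization of the coupling constant or of the field strength. Nor do we cover the whole subcritical range $\beta>d-4$. Potentials more singular than Coulomb in $d=4$, and non-smooth potentials in $d\ge5$, are not treated.
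\end{remark}

\subsection{Motivation and comments on the literature}

\subsubsection{Triviality of local models}
The triviality of lattice $\Phi^4_d$-models is due to Aizenman \cite{Ai} and Fr\"ohlich \cite{Fr} for $d\ge5$, and to Aizenman and Duminil-Copin \cite{ADC} for $d=4$. See \cite{Pa} for long-range ferromagnetic couplings and \cite{BBS} for several components at weak coupling. These models are critical or supercritical. The proofs at arbitrary coupling use ferromagnetic correlation inequalities, which are not available for a nonlocal quartic interaction. In the opposite direction, Oh, Tolomeo, Tzvetkov, and Wang \cite{OTTW} recently constructed non-Gaussian $\Phi^4_d$-measures in all dimensions under radial symmetry.

\subsubsection{Variance blowup}
The divergence \eqref{bubble} comes from two high frequencies producing a low one, an effect which scaling does not detect; see \cite{DNY}. For singular stochastic PDEs this is known as variance blowup. Hairer \cite{Ha} and Gerencs\'er and Hsu \cite{GH} obtain limits in such situations by inserting a vanishing factor in the equation. In Theorem \ref{THM:main} no such factor is inserted, and the Gibbs measure generates it by itself.

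\subsubsection{Sources of the methods}
Formula \eqref{screen} is the sum of the chain of bubble diagrams, familiar in physics from the random phase approximation and from the large-$n$ limit of vector models \cite{MZ}. Our bounds on partition functions are a simple form of the variational method of Bou\'e and Dupuis \cite{BD} and Barashkov and Gubinelli \cite{BG}. To study possible limit points, we restrict the partition function to a ball of negative regularity. This is a variant of the taming used by Oh, Okamoto, and Tolomeo \cite{OOT2} and by Seong \cite{Se} to prove non-convergence of focusing measures. For $d\ge5$ we use the Hubbard--Stratonovich transformation, which was applied to Hartree measures with $d\le3$ in \cite{FKSS}.

\subsection{Organization of the paper}
Section \ref{SEC:2} collects notation and Gaussian tools. Sections \ref{SEC:3}--\ref{SEC:5} treat $d=4$. They contain, in this order, the variational bounds, the screening of the interaction, and the proofs of Theorems \ref{THM:main} and \ref{THM:wick}. Section \ref{SEC:6} treats $d\ge5$.

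\section{Notations and basic lemmas}\label{SEC:2}

We write $x\les y$ if $x\le Cy$ with $C$ independent of the cutoffs, and $x\sim y$ if $x\les y\les x$. The cutoffs are always assumed to be large.

\subsection{Function spaces}
We set $\jb{n}=(1+|n|^2)^{1/2}$, $c_n=\jb{n}^{-2}$, $\jb{f,g}=\int\bar fg\,dx$, and $\|f\|_{H^s}^2=\sum_n\jb{n}^{2s}|f_n|^2$. A sequence indexed by $\Z^d$ is identified with the corresponding Fourier multiplier. For an even sequence $U_k\ge0$ we write
\begin{align*}
U*f=\sum_kU_kf_ke_k,\qquad\|f\|_U^2=\sum_kU_k|f_k|^2.
\end{align*}
For dyadic $j\ge2$, $P_j$ is the projection onto $j/2<|n|\le j$, and $P_1=\pi_1$. For a function $F$ on $E_M$, we set $\db_nF=\partial F/\partial\bar u_n$ and $DF=\sum_{|n|\le M}(\db_nF)e_n$.

\subsection{Lattice sums}

\begin{lemma}\label{LEM:sum}
Let $d=4$. Uniformly in $n\in\Z^4$ and $M\ge2$,
\begin{align}\label{sum1}
\sum_{|q|\le M}c_{n-q}\les M^2,\qquad\sum_{|q|\le M}c_qc_{n-q}\les\log M.
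\end{align}
Let $c^N_q=c_q\ind_{|q|\le N}$. For $1\le|n|\le N$ and $R\ge4|n|$,
\begin{align}\label{sum2}
\sum_kc_k|c^N_{n-k}-c^N_k|\les\log(2+|n|),\qquad\sum_{|k|>R}c_k|c^N_{n-k}-c^N_k|\les\frac{|n|}R.
\end{align}
\end{lemma}

\begin{proof}
Rearrangement and the Cauchy--Schwarz inequality give \eqref{sum1}. Let $|k|>R$. If $|k|$ and $|n-k|$ are both at most $N$, then $|c_{n-k}-c_k|\les|n||k|^{-3}$. If exactly one of them is, then both are comparable to $N$, we have $R\les N$, and there are $O(|n|N^3)$ such $k$. This proves the second bound in \eqref{sum2}. The first follows from it with $R=4|n|$ and from \eqref{sum1}.
\end{proof}

\subsection{Tools from Gaussian analysis}
Let $\mu$ be the Gaussian measure on finitely many Fourier modes with density proportional to $e^{-\|u\|_{H^1}^2}$, and let $X$ have law $\mu$. Wick products refer to $\mu$. We use four standard facts.

First, a Wick polynomial $\sum a(n_1,\dots,n_j)\wick{u_{n_1}\bar u_{n_2}\cdots}$ with $j$ factors has second moment at most
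\begin{align}\label{var}
j!\sum|a(n_1,\dots,n_j)|^2c_{n_1}\cdots c_{n_j}.
\end{align}
Second, by hypercontractivity \cite[Theorem I.22]{Si}, a Hilbert space valued polynomial $G$ of degree at most four satisfies
\begin{align}\label{hyp}
\|G\|_{L^p(\mu)}\le p^2\|G\|_{L^2(\mu)},\qquad p\ge2.
\end{align}
Third, the Gaussian Poincar\'e inequality in $L^p$ \cite[Theorem 2.2]{Pi} states that, for real $G$,
\begin{align}\label{poin}
\|G-\E G\|_{L^p(\mu)}\les\sqrt p\,\big\|\|DG\|_{H^{-1}}\big\|_{L^p(\mu)},\qquad p\ge2.
\end{align}
Fourth, by Talagrand's inequality \cite{Ta}, any probability measure $\nu$ is the law of $X+v$ for some random $v$ such that
\begin{align}\label{tal}
\E\|v\|_{H^1}^2\le\Ent(\nu|\mu),
\end{align}
where $\Ent$ denotes the relative entropy. The first part of the next lemma is the dual form of \eqref{tal}; see \cite{BoG}.

\begin{lemma}\label{LEM:var}
Let $F$ be a real polynomial which is bounded below, and let $\mu(\Omega)>0$. Suppose that $G\in L^1(\mu)$ and $F(x+v)+\|v\|_{H^1}^2\ge G(x)$ whenever $x+v\in\Omega$. Then
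\begin{align*}
-\log\int_\Omega e^{-F}d\mu\ge\E G(X).
\end{align*}
Also, $-\log\int e^{-F}d\mu\le\E F(X+v)+\|v\|_{H^1}^2$ for every deterministic $v$.
\end{lemma}

\begin{proof}
Let $\nu$ be the probability measure proportional to $\ind_\Omega e^{-F}\mu$. Then $-\log\int_\Omega e^{-F}d\mu=\int Fd\nu+\Ent(\nu|\mu)$, and \eqref{tal} gives the first claim. The second follows from the Cameron--Martin formula and Jensen's inequality.
\end{proof}

\begin{lemma}\label{LEM:transfer}
Let $\nu=f\mu$ have total mass at most one, and suppose that $\|f\|_{L^q(\mu)}\le e^h$ with $q>1$ and $h\ge1$. Then $\|G\|_{L^2(\nu)}\les_qh^2\|G\|_{L^2(\mu)}$ for every $G$ as in \eqref{hyp}.
\end{lemma}

\begin{proof}
With $p=2h$ we have $\|G\|_{L^2(\nu)}\le\|G\|_{L^p(\nu)}\le\|f\|_{L^q(\mu)}^{1/p}\|G\|_{L^{pq'}(\mu)}$. Now apply \eqref{hyp}.
\end{proof}

The following notion keeps track of logarithms. Let $L\ge2$ and a random variable $G$ depend on a cutoff. We call $G$ \emph{$L$-moderate} if
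\begin{align*}
\|G\|_{L^p}\le(Lp)^C\quad\text{for all }p\ge2,
\end{align*}
with $C$ independent of the cutoff. Up to a change of $C$, this is equivalent to saying that $|G|>(Lp)^C$ has probability at most $e^{-p}$ for all $p\ge2$. Sums, products, powers, and conditional expectations of moderate variables are moderate. So is the maximum of $e^{O(L)}$ uniformly moderate variables, as one sees by taking $p\ge L$. By \eqref{hyp}, a polynomial of degree at most four with $L^2(\mu)$-norm at most $L^C$ is $L$-moderate.

\section{Variational bounds in four dimensions}\label{SEC:3}

In Sections \ref{SEC:3}--\ref{SEC:5} we take $d=4$ and fix $s>2$.

\subsection{A class of truncated Gibbs measures}
We need a class which contains both $\rho_N$ and the screened measure. Fix $A\ge1$. A \emph{model} is a triple $(M,U,\tau)$, consisting of a cutoff $M$ and real sequences $(U_k)_{k\in\Z^4}$ and $(\tau_n)_{|n|\le M}$, such that
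\begin{align}\label{model}
0\le U_k=U_{-k}\le Ac_k,\qquad U_0>0,\qquad|\tau_n-\tau_0|\le A\log(2+|n|).
\end{align}
We write $r=\tau_0$, $L=\log M$, and $\mu=(\pi_M)_\#\mu_1$. Constants in this section depend only on $A$ and $s$. For $u\in E_M$ define
\begin{align*}
J(u)=|u|^2-\sigma_M,\qquad\sigma_M=\sum_{|n|\le M}c_n,\qquad\Sigma_n=\Sigma_n(M,U)=\sum_{|q|\le M}U_{n-q}c_q.
\end{align*}
By \eqref{sum1}, $0\le\Sigma_n\les L$. The Wick-ordered interaction is
\begin{align*}
Q(u)=\frac12\int\wick{(U*|u|^2)|u|^2}\,dx=\frac12\|J(u)\|_U^2-\jb{u,\Sigma u}+\text{const},
\end{align*}
and $DQ(u)=\pi_M[(U*J(u))u]-\Sigma u$. The Gibbs measure of the model is
\begin{align*}
d\rho=Z^{-1}e^{-\cH}d\mu,\qquad\cH(u)=Q(u)+\sum_{|n|\le M}\tau_n(|u_n|^2-c_n).
\end{align*}
Since $\E\cH(X)=0$, Jensen's inequality gives $Z\ge1$. The measure \eqref{rhoN} is the Gibbs measure of $(N,V,\tau)$ with
\begin{align}\label{tau}
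\tau_n=V_0\sigma_N-1-a_N+\Sigma_n(N,V),
\end{align}
and \eqref{model} holds by \eqref{sum2}. The measure in Theorem \ref{THM:wick} is that of $(N,V,0)$.

\begin{lemma}\label{LEM:mod}
Let $0\le U_k=U_{-k}\le Ac_k$. Then
\begin{align*}
\|X\|_{H^{-1}},\quad\max_jj^{-1}\|P_jX\|_{L^\infty},\quad\|U*J(X)\|_{L^\infty},\quad\|DQ(X)\|_{H^{-1}},\quad Q(X)
\end{align*}
are $L$-moderate. Moreover, uniformly in $n$,
\begin{align}\label{dQ}
\E|\db_nQ(X)|^2\les L^2\sup_kU_k.
\end{align}
\end{lemma}

\begin{proof}
By \eqref{var} and \eqref{sum1}, we have $\E\|X\|_{H^{-1}}^2\les L$, $\E|P_jX(x)|^2\les j^2$, $\E|J_k(X)|^2\les L$, and
\begin{align*}
\E|U*J(X)(x)|^2\les L\sum_{|k|\le2M}U_k^2\les L^2,\qquad\E|\db_nQ|^2\les L\sum_{|q|\le M}U_{n-q}^2c_q.
\end{align*}
The last bound gives \eqref{dQ}. In the same way, $\E Q^2+\E\|DQ\|_{H^{-1}}^2\les L^2\sum_{|k|\le2M}U_k^2\les L^3$. Finally, by Bernstein's inequality, the supremum of an element of $E_{2M}$ is comparable to its maximum over a grid of $O(M^4)$ points.
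\end{proof}

\subsection{Exponential integrability}

\begin{proposition}\label{PROP:var}
Let $\Omega=\{u\in E_M:\|u\|_{H^{-s}}\le L\}$. There is $C$ such that every model satisfies the following.
\begin{itemize}
\item[(i)] $\int e^{-2\cH}d\mu\le\exp\big(L^C(1+r^2)/U_0\big)$.
\item[(ii)] $\int_\Omega e^{-2\cH}d\mu\le\exp\big(L^C(1+|r|)^{s+1}\big)$.
\item[(iii)] If $r\le-2$, then $\rho(\Omega)\le\exp(L^C-|r|/A)$.
\item[(iv)] If $r>0$, then $\int_\Omega|u_n|^2d\rho\le L^C/r$ for all $n$.
\end{itemize}
\end{proposition}

The bounds (ii)--(iv) are uniform as $U_0\to0$, which is needed for the screened model.

\begin{proof}
We write $B$ for an $L$-moderate function of $X$ which may change from line to line. Given $v\in E_M$, put $y=2\re(\bar Xv)+|v|^2$, so that $J(X+v)=J(X)+y$. Expanding the square gives
\begin{align}\label{exp}
\cH(X+v)-\cH(X)=2\re\jb{DQ(X)+\tau X,v}+\jb{v,\tau v}+\cR(X,v),
\end{align}
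where
\begin{align}\label{R}
\cR(X,v)=\int(U*J(X))|v|^2dx-\jb{v,\Sigma v}+\frac12\|y\|_U^2.
\end{align}
The constant part $r$ of $\tau$ contributes exactly $ry_0$ to \eqref{exp}, where $y_0=\int y\,dx$. Since $|\tau_n-r|+\Sigma_n\les L$, Lemma \ref{LEM:mod} bounds \eqref{exp} from below by
\begin{align*}
\tfrac12U_0y_0^2+ry_0-B\big(\|v\|_{H^1}+\|v\|_{L^2}^2\big).
\end{align*}
We also have
\begin{align}\label{y0}
\big|y_0-\|v\|_{L^2}^2\big|\le2\|X\|_{H^{-1}}\|v\|_{H^1}.
\end{align}
Young's inequality and $U_0\le A$ now give
\begin{align}\label{low1}
\cH(X+v)-\cH(X)+\tfrac14\|v\|_{H^1}^2\ge\tfrac12U_0y_0^2+ry_0-B|y_0|-B\ge-\frac{B(1+r^2)}{U_0}.
\end{align}
Lemma \ref{LEM:var} with $F=2\cH$ proves (i).

Suppose that $X+v\in\Omega$. Then $\|v\|_{H^{-s}}\le L+\|X\|_{H^{-1}}$. Interpolating $L^2$ between $H^{-s}$ and $H^1$ and using \eqref{y0}, we get $|y_0|\le B(1+\|v\|_{H^1}^2)^{s/(s+1)}$. The first inequality in \eqref{low1} and Young's inequality then show that, for every $t\ge1$,
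\begin{align}\label{low2}
\cH(X+v)-\cH(X)+\tfrac12\|v\|_{H^1}^2\ge\tfrac12U_0y_0^2+ry_0+t|y_0|-Bt^{s+1}.
\end{align}
The choice $t=1+|r|$ proves (ii).

Let $r\le-2$. Taking $t=2$ in \eqref{low2} and minimizing in $y_0$, we obtain
\begin{align*}
\log\int_\Omega e^{-\cH}d\mu\le\frac{(|r|-2)^2}{2U_0}+L^C.
\end{align*}
For a real constant $v$, \eqref{exp} gives $\E\cH(X+v)=rv^2+\frac12U_0v^4$. The second part of Lemma \ref{LEM:var} with $v^2=|r|/U_0$ yields $\log Z\ge(r^2-2|r|)/(2U_0)$. Hence $\log\rho(\Omega)\le L^C-(|r|-2)/U_0$, which proves (iii).

For (iv) we change the mass of the reference measure. Given $m\ge1$, define $\sigma^m,\Sigma^m,Q^m$ as before, with $c_n$ replaced by $c_n^m=(m^2+|n|^2)^{-1}$. Relative to $(\pi_M)_\#\mu_m$, the measure $\rho$ has the same form, with $\tau_n$ replaced by
\begin{align*}
\tau_n^m=\tau_n-(m^2-1)-U_0(\sigma_M-\sigma^m)-(\Sigma_n-\Sigma_n^m).
\end{align*}
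Since $r>0$, by continuity there is $m\ge1$ with $\tau_0^m=0$. From $c_n-c_n^m\le m^2c_n^2$ we get $r\les Lm^2$. The proof of (ii) applies uniformly in $m$, because $c_n^m\le c_n$, the Cameron--Martin norm of $\mu_m$ dominates the $H^1$-norm, and $|\tau_n^m|\les L$. So the density of $\ind_\Omega\rho$ with respect to $(\pi_M)_\#\mu_m$ has $L^2$-norm at most $\exp(L^C)$. Lemma \ref{LEM:transfer}, for this Gaussian measure, gives $\int_\Omega|u_n|^2d\rho\le L^Cm^{-2}$, and (iv) follows.
\end{proof}

\section{Screening of the interaction by high frequencies}\label{SEC:4}

\subsection{The effective Gibbs measure}
Let $(N,V,\tau)$ be a model, with $V$ fixed, and let $\rho$ be its Gibbs measure. Set
\begin{align*}
\ell=\log N,\qquad K=\big\lceil e^{(\log\ell)^2}\big\rceil,\qquad\Lambda=K^{13},\qquad\lambda=\log\Lambda.
\end{align*}
Thus $K$ grows faster than every power of $\ell$, while $\lambda\sim(\log\ell)^2$. Put
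\begin{align*}
\Pi=\sum_{\Lambda<|q|\le N}c_q^2=(1+o(1))\Pi_N,\qquad\Theta=\sum_{\Lambda<|q|\le N}\tau_qc_q^2.
\end{align*}
The \emph{screened model} $(\Lambda,U,\wt\tau)$ is defined by
\begin{align}\label{eff}
U_k=\begin{cases}\dfrac{V_k}{1+\Pi V_k},&|k|\le K,\\[2mm]V_k,&|k|>K,\end{cases}
\qquad
\wt\tau_n=\tau_n-U_0\Theta-\sum_{|k|\le K}(V_k-U_k)c_{n-k}.
\end{align}
By \eqref{sum2} it satisfies \eqref{model}, with a larger $A$ which does not depend on $r$. Moreover,
\begin{align}\label{small}
U_0\sim\sup_kU_k\sim\ell^{-1}.
\end{align}
We write $\wt Q,\wt\cH,\wt\rho$ and $\wt r=\wt\tau_0$ for the objects attached to it.

\begin{proposition}\label{PROP:screen}
Suppose that $|r|\le\ell^{C_0}$ for some fixed $C_0$. Then the total variation distance between $(\pi_\Lambda)_\#\rho$ and $\wt\rho$ tends to zero as $N\to\infty$.
\end{proposition}

In the rest of this section we assume $|r|\le\ell^{C_0}$, and moderate means $\ell$-moderate. Write $u=\phi+\eta$ with $\phi=\pi_\Lambda u$. We use $J(u)=|u|^2-\sigma_N$ and $J(\phi)=|\phi|^2-\sigma_\Lambda$. Let $\zeta$ be the free field on the modes $\Lambda<|n|\le N$, and set
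\begin{align*}
W(\phi)=-\log\E_\zeta\,e^{-\cH(\phi+\zeta)}.
\end{align*}
Then $(\pi_\Lambda)_\#\rho$ has density $Z^{-1}e^{-W}$ with respect to the free field. Under $\rho$, the conditional law of $\eta$ given $\phi$ has density $f_\phi=e^{W(\phi)-\cH(\phi+\cdot)}$ with respect to the law of $\zeta$. We denote expectation under this conditional law by $\E_\phi$.

By Jensen's inequality,
\begin{align*}
0\le h(\phi):=\log\E_\zeta f_\phi(\zeta)^2\le2\E_\zeta\cH(\phi+\zeta)+\log\E_\zeta\,e^{-2\cH(\phi+\zeta)},
\end{align*}
and $h(\phi)$ bounds the relative entropy of the conditional law. Lemma \ref{LEM:mod}, Proposition \ref{PROP:var}\,(i), and Markov's inequality show that $h$ is moderate under $\mu$.

Let $\PP$ be the measure under which $\phi$ is the free field and $\eta$ has the conditional law above. By the Cauchy--Schwarz inequality, for every event $S$ and every $t>0$,
\begin{align*}
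\PP(S)\le\mu(h>t)+e^{t/2}\mu(S)^{1/2}.
\end{align*}
Apply this with $t=(\ell p)^C$ and $S=\{|G|>(\ell(t+2p))^C\}$. We find that
\begin{align}\label{trans}
G\text{ moderate under }\mu\ \Longrightarrow\ G\text{ moderate under }\PP\ \Longrightarrow\ \E_\phi|G|\text{ moderate under }\mu.
\end{align}

For two $E_\Lambda$-valued functions of $\phi$, we write $F\approx G$ if $K\|F-G\|_{H^{-1}}$ is moderate under $\mu$. Split $V=V^\lo+V^\hi$ with $V^\lo_k=V_k\ind_{|k|\le K}$, and split $U$ in the same way, so that $U^\hi=V^\hi$. The next two lemmas are proved in Subsection \ref{SUB:aux}.

\begin{lemma}\label{LEM:lo}
We have $\pi_\Lambda\E_\phi[(V^\lo*J(u))u]\approx\pi_\Lambda[(U^\lo*J(\phi))\phi]-U_0\Theta\phi$.
\end{lemma}

\begin{lemma}\label{LEM:hi}
Let $\Sigma^\hi_n=\sum_{\Lambda<|q|\le N}V^\hi_{n-q}c_q$. Then
\begin{align*}
\pi_\Lambda\E_\phi[(V^\hi*J(u))u]\approx\pi_\Lambda[(U^\hi*J(\phi))\phi]+\Sigma^\hi\phi.
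\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PROP:screen}]
Differentiation gives
\begin{align*}
DW(\phi)&=\pi_\Lambda\E_\phi[(V*J(u))u]+(\tau-\Sigma(N,V))\phi,\\
D\wt\cH(\phi)&=\pi_\Lambda[(U*J(\phi))\phi]+(\wt\tau-\Sigma(\Lambda,U))\phi.
\end{align*}
By Lemmas \ref{LEM:lo} and \ref{LEM:hi} and \eqref{eff}, we have $DW-D\wt\cH\approx\kappa\phi$, where
\begin{align*}
\kappa_n&=\Sigma_n(\Lambda,U)+\Sigma_n^\hi+\sum_{|k|\le K}(V_k-U_k)c_{n-k}-\Sigma_n(N,V)\\
&=-\sum_{|k|\le K}U_kc_{n-k}\ind_{|n-k|>\Lambda}=O(K^2\Lambda^{-2}).
\end{align*}
Hence $DW\approx D\wt\cH$. By \eqref{poin}, there is a constant $w_N$ such that $K(W-\wt\cH-w_N)$ is moderate under $\mu$. Therefore the set
\begin{align*}
S=\big\{|W-\wt\cH-w_N|>K^{-1/2}\big\}
\end{align*}
satisfies $\mu(S)\le\exp(-K^\eps)$ for some $\eps>0$.

We have $|\wt r|\le\ell^C$ and $U_0\sim\ell^{-1}$. So Proposition \ref{PROP:var}\,(i) bounds the $L^2(\mu)$-norms of the densities of both $(\pi_\Lambda)_\#\rho$ and $\wt\rho$ by $\exp(\ell^C)$. Since $K^\eps\gg\ell^C$, both measures give mass $o(1)$ to $S$. Outside $S$ their densities are proportional up to a factor $e^{\pm K^{-1/2}}$. This proves the proposition.
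\end{proof}

\subsection{Proofs of the auxiliary lemmas}\label{SUB:aux}

\begin{proof}[Proof of Lemma \ref{LEM:lo}]
Fix $|k|\le K$, and let $I$ be the set of $q$ such that $|q|$ and $|q-k|$ both lie in $(\Lambda,N]$. For $q\in I$, integration by parts in $\bar u_q$ gives
\begin{align*}
\delta_{k0}=\E_\phi\big[\bar u_{q-k}\big(c_q^{-1}u_q+\db_qQ+\tau_qu_q\big)\big].
\end{align*}
Multiplying by $c_q$ and summing, we get $\E_\phi[S_1+S_2+S_3]=0$, where
\begin{align*}
S_1=\sum_{q\in I}\wick{u_q\bar u_{q-k}},\qquad S_2=\sum_{q\in I}c_q\bar u_{q-k}\db_qQ,\qquad S_3=\sum_{q\in I}c_q\tau_qu_q\bar u_{q-k}.
\end{align*}
We compute these sums up to errors in $L^2(\mu)$, using \eqref{var}.

The difference $J_k(u)-J_k(\phi)-S_1$ consists of the terms $u_q\bar u_{q-k}$ with one frequency on each side of the sphere of radius $\Lambda$. There are $O(K\Lambda^3)$ of them, so its second moment is $O(K/\Lambda)$. The second moment of $S_3-\delta_{k0}\Theta$ is at most $\ell^C\Lambda^{-4}$.

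For $S_2$, the product formula for Wick polynomials reads
\begin{align*}
\bar u_{q-k}\db_qQ=\wick{\bar u_{q-k}\db_qQ}+c_{q-k}\Big(V_kJ_k(u)+\sum_pV_{q-p}\wick{u_p\bar u_{p-k}}\Big),
\end{align*}
where the bracket is the derivative of $\db_qQ$ in $u_{q-k}$. The first term contributes to $S_2$ a quartic Wick polynomial. As in \eqref{dQ}, its second moment is $\les\ell^2\sum_{q\in I}c_q^2c_{q-k}\les\ell^2\Lambda^{-2}$. The last term contributes $\sum_p\alpha_p\wick{u_p\bar u_{p-k}}$, where
\begin{align*}
\alpha_p=\sum_{q\in I}c_qc_{q-k}V_{q-p}\les\ell\Lambda^{-2}
\end{align*}
by \eqref{sum1}, so its second moment is $\les\ell^3\Lambda^{-4}$. For the middle term we use $\sum_{q\in I}c_qc_{q-k}=\Pi+O(K/\Lambda)$.

Since $K/\Lambda=K^{-12}$, we conclude that
\begin{align*}
(1+\Pi V_k)\,\E_\phi J_k(u)=J_k(\phi)-\delta_{k0}\Theta+\E_\phi R_k,
\end{align*}
where $K^6R_k$ is moderate under $\mu$, uniformly in $k$. Multiply by $U_ke_k\phi$ and sum over the $O(K^4)$ values of $k$. Since $\|e_k\phi\|_{H^{-1}}\les K\|\phi\|_{H^{-1}}$, \eqref{trans} gives
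\begin{align*}
\pi_\Lambda\E_\phi[(V^\lo*J(u))\phi]\approx\pi_\Lambda[(U^\lo*J(\phi))\phi]-U_0\Theta\phi.
\end{align*}

The remaining term $\pi_\Lambda[(V^\lo*J(u))\eta]$ has frequencies above $\Lambda-K$, and only $\pi_{\Lambda+K}\eta$ contributes to its second factor. Its $H^{-1}$-norm is therefore
\begin{align*}
\les\Lambda^{-1}\|V^\lo*J(u)\|_{L^\infty}\|\pi_{\Lambda+K}\eta\|_{L^2}.
\end{align*}
Under $\mu$ the last factor has second moment $O(K\Lambda)$. By Lemma \ref{LEM:mod} and \eqref{trans}, the conditional expectation of this term is $\approx0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:hi}]
For $u\in E_N$ set $\cN(u)=(V^\hi*J(u))u$ and
\begin{align*}
B(u)=1+\max_jj^{-1}\|P_ju\|_{L^\infty}+\|V^\hi*J(u)\|_{L^\infty}.
\end{align*}
Let $g\in E_N$. If $i\ge4j$, only the frequencies of $g$ above $i/4$ contribute to $P_j(\bar gP_iu)$. Hence
\begin{align*}
\|P_j(\bar gu)\|_{L^2}&\les\sum_{i<4j}\|P_iu\|_{L^\infty}\|g\|_{L^2}+\sum_{i\ge4j}i^{-1}\|P_iu\|_{L^\infty}\|g\|_{H^1}\\
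&\les B(u)\big(j\|g\|_{L^2}+\ell\|g\|_{H^1}\big).
\end{align*}
Multiplying by $j^{-1}$ and summing over dyadic $K<j\le4N$, we obtain
\begin{align}\label{bil}
\|\bar gu\|_{V^\hi}\les\ell B(u)\big(\|g\|_{L^2}+K^{-1}\|g\|_{H^1}\big).
\end{align}

Let $u,u'\in E_N$ and suppose that $v=u-u'$ has frequencies above $\Lambda$, so that $\|v\|_{L^2}\le\Lambda^{-1}\|v\|_{H^1}$. We have
\begin{align*}
\cN(u)-\cN(u')=(V^\hi*J(u'))v+\big(V^\hi*\re(\bar v(u+u'))\big)u.
\end{align*}
The pairing of the last term with $g\in E_\Lambda$ is at most $\|\bar v(u+u')\|_{V^\hi}\|\bar gu\|_{V^\hi}$. Thus \eqref{bil} gives
\begin{align}\label{lip}
\|\pi_\Lambda(\cN(u)-\cN(u'))\|_{H^{-1}}\les\ell^2K^{-1}\big(B(u)+B(u')\big)^2\|v\|_{H^1}.
\end{align}

For fixed $\phi$, \eqref{tal} provides a coupling of $\eta$ and $\zeta$ with $\E\|\eta-\zeta\|_{H^1}^2\le h(\phi)$. By \eqref{lip} and the Cauchy--Schwarz inequality,
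\begin{align*}
K\big\|\pi_\Lambda\big(\E_\phi\cN(u)-\E_\zeta\cN(\phi+\zeta)\big)\big\|_{H^{-1}}\les\ell^2h(\phi)^{1/2}\big(\E_\phi B(u)^4+\E_\zeta B(\phi+\zeta)^4\big)^{1/2}.
\end{align*}
The right-hand side is moderate by Lemma \ref{LEM:mod} and \eqref{trans}. Finally, Wick's theorem gives $\E_\zeta\cN(\phi+\zeta)=(V^\hi*J(\phi))\phi+\Sigma^\hi\phi$.
\end{proof}

\section{Triviality in four dimensions}\label{SEC:5}

\subsection{Identification of the weak limits}

\begin{proposition}\label{PROP:lim}
Suppose that the Gibbs measures of a sequence of models $(N,V,\tau)$ converge weakly on $H^{-s}$ to $\rho_\infty$, and that $\wt r$ has a limit in $[-\infty,\infty]$. Then one of the following holds.
\begin{itemize}
\item[(a)] $\wt r\to+\infty$ and $\rho_\infty=\delta_0$.
\item[(b)] $\wt r$ has a finite limit, and
\begin{align}\label{SD}
\int\db_nF\,d\rho_\infty=\big(\jb{n}^2+\wt\tau_n\big)\int Fu_n\,d\rho_\infty+o(1)
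\end{align}
for every $R$, every $|n|\le R$, and every $F\in C_c^\infty(E_R)$, regarded as a function of $\pi_Ru$.
\end{itemize}
\end{proposition}

\begin{proof}
We may pass to subsequences freely. Let $C_0$ be a sufficiently large constant. By tightness, $\rho(\|u\|_{H^{-s}}\le\lambda/2)\to1$. Hence Proposition \ref{PROP:var}\,(iii) excludes $r\le-\ell^{C_0}$. Since $\Theta=\Pi r+O(\ell^2)$, \eqref{eff} gives
\begin{align}\label{rr}
\wt r=\frac{r+O(\ell^2)}{1+\Pi V_0}.
\end{align}
So if $r\ge\ell^{C_0}$, then (a) holds by Proposition \ref{PROP:var}\,(iv).

We may thus assume $|r|\le\ell^{C_0}$. By Proposition \ref{PROP:screen}, $\wt\rho(\|u\|_{H^{-s}}\le\lambda/2)\to1$, and the finite-dimensional marginals of $\wt\rho$ converge to those of $\rho_\infty$. Now apply Proposition \ref{PROP:var} to the screened model, for which $L=\lambda$. Part (iii) excludes $\wt r\le-\lambda^{C_0}$, and part (iv) gives (a) if $\wt r\ge\lambda^{C_0}$.

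It remains to treat $|\wt r|\le\lambda^{C_0}$. By part (ii), the density of $\ind_\Omega\wt\rho$ has $L^2(\mu)$-norm at most $\exp(\lambda^C)$. Lemma \ref{LEM:transfer}, \eqref{dQ}, and \eqref{small} give
\begin{align}\label{vanish}
\|\ind_\Omega\db_n\wt Q\|_{L^2(\wt\rho)}\le\lambda^C\ell^{-1/2}.
\end{align}
Let $\chi(u)=\chi_0(\|u\|_{H^{-s}}/\lambda)$, where $0\le\chi_0\le1$ is smooth, equals $1$ on $[0,\frac12]$, and vanishes on $[1,\infty)$. Integration by parts gives
\begin{align*}
\int\db_n(\chi F)\,d\wt\rho=\int\chi F\big((\jb{n}^2+\wt\tau_n)u_n+\db_n\wt Q\big)d\wt\rho.
\end{align*}
The derivative $\db_n\chi$ is $O(\lambda^{-1})$ and is supported on a set of $\wt\rho$-measure $o(1)$. By \eqref{vanish}, for $F$ as in (b) and also for $F=\bar u_0$,
\begin{align*}
\int\chi\,\db_nF\,d\wt\rho=\big(\jb{n}^2+\wt\tau_n\big)\int\chi Fu_n\,d\wt\rho+o(1).
\end{align*}
The choice $n=0$, $F=\bar u_0$ shows that $1+\wt r>0$ for large $N$. Recall that $\wt\tau_n-\wt r$ is bounded for fixed $n$. If $\wt r\to+\infty$, we obtain $\int Fu_n\,d\rho_\infty=0$ for all $F$ and $n$, so $\rho_\infty=\delta_0$. Otherwise we obtain \eqref{SD}.
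\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:wick}]
Here $\tau=0$, so $\wt r=-\sum_{|k|\le K}(V_k-U_k)c_k$. This tends to $-\infty$ by \eqref{small} and Fatou's lemma. Proposition \ref{PROP:lim} then rules out a convergent subsequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}\,\textup{(ii)} and \textup{(iii)} for $d=4$]
Let $\tau$ be given by \eqref{tau}. Then $\wt r$ is an affine function of $a_N$ with slope $-(1-U_0\Pi)=-(1+\Pi V_0)^{-1}$. We define $a_N^*$ to be the value of $a_N$ at which $\wt r=-1$. Thus
\begin{align*}
1+\wt r=\frac{a_N^*-a_N}{1+\Pi V_0}=(1+o(1))b_N\longrightarrow b.
\end{align*}
For each fixed $n$, \eqref{tau}, \eqref{eff}, \eqref{small}, and \eqref{sum2} give
\begin{align}\label{flat}
\wt\tau_n-\wt r=\sum_kU_k(c^N_{n-k}-c^N_k)\longrightarrow0.
\end{align}

Let $\rho_\infty$ be a weak limit point of $\rho_N$. By Proposition \ref{PROP:lim}, either $b=\infty$ and $\rho_\infty=\delta_0$, or $b$ is finite. In the second case, \eqref{SD} and \eqref{flat} say that the real distribution
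\begin{align*}
\exp\Big(\sum_{|n|\le R}(|n|^2+b)|u_n|^2\Big)\,(\pi_R)_\#\rho_\infty
\end{align*}
on $E_R$ is annihilated by every $\db_n$. It is therefore constant. Since $\rho_\infty$ is a probability measure, this forces $b>0$ and $\rho_\infty=\mu_{\sqrt b}$.
\end{proof}

\subsection{Tightness in the critical window}
The preceding argument reduces Theorem \ref{THM:main}\,(i) to tightness. For this we need a version of Proposition \ref{PROP:var}\,(i) for the screened model which does not lose the factor $U_0^{-1}\sim\ell$. It follows from the next lemma, whose proof closes the section.

\begin{lemma}\label{LEM:coer}
Let $\cR$ be the remainder \eqref{R} for the screened model. There is a $\lambda$-moderate function $B_1$ of $X$ such that $\cR(X,v)\ge-\ell^{-1/4}B_1\|v\|_{H^1}^2$ for all $v\in E_\Lambda$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{THM:main}\,\textup{(i)} for $d=4$]
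Let $0<b<\infty$. By \eqref{rr} we have $r=O(\ell^2)$, so Proposition \ref{PROP:screen} applies. By \eqref{model} and \eqref{flat}, there is $\eps\in(0,\frac12)$ such that
\begin{align}\label{gap}
\jb{n}^2+\wt\tau_n\ge3\eps\jb{n}^2\qquad\text{for all }|n|\le\Lambda
\end{align}
when $N$ is large. Also $|\wt\tau_n|\les\lambda$.

Below, $B$ denotes $\lambda$-moderate functions of $X$. Let $S=\{B_1>\eps\ell^{1/4}\}$. Markov's inequality for the twentieth moment gives $\mu(S)\le\ell^{-4}$. Outside $S$ we use \eqref{exp}, \eqref{gap}, and Lemma \ref{LEM:coer}. On $S$ we use \eqref{low1}. Together they give
\begin{align*}
\wt\cH(X+v)+(1-\eps)\|v\|_{H^1}^2\ge\wt\cH(X)-B-\ell B\ind_S.
\end{align*}
The right-hand side has expectation at least $-\lambda^C$. By Lemma \ref{LEM:var}, the density of $\wt\rho$ has $L^q(\mu)$-norm at most $\exp(\lambda^C)$, where $q=(1-\eps)^{-1}$. Integration by parts, Lemma \ref{LEM:transfer}, and \eqref{dQ} now yield
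\begin{align*}
\big(\jb{n}^2+\wt\tau_n\big)\int|u_n|^2d\wt\rho=1-\int\bar u_n\db_n\wt Q\,d\wt\rho=1+O(\lambda^C\ell^{-1/2}),
\end{align*}
uniformly in $n$. Hence $\int\|u\|_{H^{-2}}^2d\wt\rho\les1$. Since $s>2$, the measures $\wt\rho$ are tight on $H^{-s}$.

For the high frequencies, Proposition \ref{PROP:var}\,(i) and Lemma \ref{LEM:transfer} give
\begin{align*}
\int\|u-\pi_\Lambda u\|_{H^{-2}}^2d\rho_N\le\ell^C\Lambda^{-2}\longrightarrow0.
\end{align*}
In view of Proposition \ref{PROP:screen}, the sequence $\rho_N$ is relatively compact. Its only possible limit point is $\mu_{\sqrt b}$, so it converges.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:coer}]
For $w\in E_{2\Lambda}$ put $[w]=\sum_jj^{-1}\|P_jw\|_{L^\infty}$. In $\int(P_jw)|v|^2dx$ with $j\ge2$, one of the two factors $v,\bar v$ must have frequency above $j/4$. Hence
\begin{align}\label{form}
\Big|\int w|v|^2dx\Big|\les[w]\,\|v\|_{L^2}\|v\|_{H^1}.
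\end{align}
By \eqref{small}, $\E|P_j(U*J(X))(x)|^2\les\lambda\sum_{|k|\le j}U_k^2\les\lambda\ell^{-1}j^2$. So $[U*J(X)]\le\ell^{-1/2}B$, and the first term of \eqref{R} is at least $-\ell^{-1/2}B\|v\|_{H^1}^2$.

The multiplier $\Sigma=\Sigma(\Lambda,U)$ need not be small, so the second term of \eqref{R} has to be cancelled by the third. Let $R=\ell^{1/8}$, $v'=\pi_Rv$, and $z=2\re(\bar Xv')$. Then
\begin{align}\label{c1}
\jb{v,\Sigma v}\le\jb{v',\Sigma v'}+C\lambda R^{-2}\|v\|_{H^1}^2.
\end{align}
With $g=v-\frac12v'$, we have the identity
\begin{align}\label{c2}
\tfrac12\|y\|_U^2=\tfrac12\|y-z\|_U^2+\int(U*z)|v|^2dx+2\re\jb{(U*z)X,g}.
\end{align}
Keeping only the zero mode in the first term gives
\begin{align}\label{c3}
\tfrac12\|y-z\|_U^2\ge\tfrac12U_0\big(\|v\|_{L^2}^2+2\re\jb{X,v-v'}\big)^2\ge\tfrac14U_0\|v\|_{L^2}^4-\ell^{-1}B\|v\|_{H^1}^2.
\end{align}

Write $v'=\sum_e\alpha_ee$ with real coefficients, where $e$ ranges over $e_n$ and $ie_n$, $|n|\le R$. Then $\sum_e|\alpha_e|\les R^2\|v\|_{L^2}$. Put
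\begin{align*}
w_e=U*2\re(\bar Xe),\qquad G_e=\pi_\Lambda(w_eX)-\Sigma e.
\end{align*}
Since $\E[w_eX]=\Sigma e$, each $G_e$ is a quadratic Wick polynomial. From \eqref{var}, \eqref{sum1}, and \eqref{small},
\begin{align*}
\E|P_jw_e(x)|^2\les\ell^{-2}j^2,\qquad\E\|G_e\|_{H^{-1}}^2\les\lambda\sum_{|p|\le\Lambda}U_{n-p}^2c_p\les\lambda^2\ell^{-1}.
\end{align*}
Thus $\max_e[w_e]\le\ell^{-1}B$ and $\max_e\|G_e\|_{H^{-1}}\le\ell^{-1/2}B$. By \eqref{form} and $U_0\sim\ell^{-1}$,
\begin{align}\label{c4}
\Big|\int(U*z)|v|^2dx\Big|\le R^2\ell^{-1}B\|v\|_{L^2}^2\|v\|_{H^1}\le\tfrac14U_0\|v\|_{L^2}^4+R^4\ell^{-1}B\|v\|_{H^1}^2.
\end{align}
Since $2\re\jb{\Sigma v',g}=\jb{v',\Sigma v'}$, we also have
\begin{align}\label{c5}
2\re\jb{(U*z)X,g}\ge\jb{v',\Sigma v'}-R^2\ell^{-1/2}B\|v\|_{H^1}^2.
\end{align}
Insert \eqref{c3}--\eqref{c5} into \eqref{c2} and subtract \eqref{c1}. The lemma follows because $R^{-2}=R^2\ell^{-1/2}=\ell^{-1/4}$ and $R^4\ell^{-1}=\ell^{-1/2}$.
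\end{proof}

\section{Triviality in dimensions five and higher}\label{SEC:6}

Let $d\ge5$ and let $V$ be smooth. Now $\Pi_N\sim N^{d-4}\ge N$, and a single Gaussian integration suffices.

\subsection{The Hubbard--Stratonovich representation}
Write $u=z+u'$ with $z=u_0$. For $\alpha\ge0$, let $\cC$ be the multiplier $(|n|^2+\alpha)^{-1}\ind_{0<|n|\le N}$. Let $\gamma$ be the Gaussian law of $u'$ with covariance $\cC$, and put $\sigma(\alpha)=\tr\cC$. We define
\begin{align*}
a_N^*=V_0\sigma(0).
\end{align*}
For each $a_N$ there is a unique pair $\alpha,t\ge0$ such that
\begin{align*}
a_N=V_0(\sigma(\alpha)+t)-\alpha,\qquad\alpha t=0.
\end{align*}
If $a_N\ge a_N^*$, then $\alpha=0$. Otherwise $V_0\Pi_Nb_N=\alpha+V_0(\sigma(0)-\sigma(\alpha))$. The right-hand side is increasing in $\alpha$, and equals $(1+o(1))V_0\Pi_N\alpha$ for each fixed $\alpha$. Therefore $b_N\to b$ implies
\begin{align}\label{alpha}
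\alpha\longrightarrow\max(b,0).
\end{align}

For $f\in L^2(\T^d)$ set
\begin{align*}
Z(z,f)=\int e^{2i\re\jb{f,u'}}\exp\Big(-\frac12\big\||z+u'|^2-\sigma(\alpha)-t\big\|_V^2\Big)d\gamma(u').
\end{align*}
Completing the square in \eqref{rhoN} shows that the law of $z$ under $\rho_N$ has density proportional to $e^{-\alpha|z|^2}Z(z,0)$. The conditional characteristic function of $u'$ given $z$ is $Z(z,f)/Z(z,0)$.

Let $\xi$ be the real centered Gaussian field with covariance $V(x-x')$. Let $\cA=\cC^{1/2}\xi\cC^{1/2}$, where $\xi$ acts by multiplication, and let $\omega_j$ be the eigenvalues of $\cA$. Put $g=\cC^{1/2}(f+z\xi)$. For real $F$ we have $e^{-\|F\|_V^2/2}=\E e^{i\int\xi F}$. Integrating in $u'$ then gives $Z(z,f)=\E\Phi$, where
\begin{align*}
\Phi=e^{i\xi_0(|z|^2-t)}\prod_j\frac{e^{-i\omega_j}}{1-i\omega_j}\,\exp\big(-\jb{g,(1-i\cA)^{-1}g}\big).
\end{align*}
Let $T=N^{1/20}$ and $Z_0=\E e^{-\|\cA\|_\HS^2/2}$.

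\begin{lemma}\label{LEM:HS}
The following hold uniformly in $\alpha,t,z$ and in $f$ in bounded subsets of $L^2$.
\begin{itemize}
\item[(i)] $Z(z,0)\le(1+o(1))Z_0$.
\item[(ii)] If $(1+\alpha)\big||z|^2-t\big|\le N^{1/4}$ and $|z|^2\le2N^{2d}$, then $Z(z,0)\ges e^{-T^{3/2}}$.
\item[(iii)] If $(1+\alpha)\big||z|^2-t\big|\le N^{1/4}$ and $(1+\alpha)|z|^2\le2\Pi_N^{3/4}$, then
\begin{align*}
Z(z,f)=(1+o(1))Z_0e^{-\jb{f,\cC f}}.
\end{align*}
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=T^{1/d}$ and $Y^2=\frac12\|\cA\|_\HS^2+\|g\|_{L^2}^2$. Since $V_k$ decays faster than every power of $|k|$, the event
\begin{align*}
\cG=\{\|\xi-\pi_K\xi\|_{L^\infty}\le N^{-2d}\}
\end{align*}
has probability at least $1-e^{-N}$. With probability at least $N^{-CT}$, $\cG$ holds and $|\xi_k|\le N^{-3d}$ for all $|k|\le K$. In that case $Y\les1$, provided $|z|^2\le2N^{2d}$. For such $z$ we get
\begin{align}\label{lower}
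Z_0\ge\E e^{-Y^2}\ge e^{-T^{3/2}}.
\end{align}

Put $\theta=\|\xi\|_{L^\infty}/(1+\alpha)$, which bounds the operator norm of $\cA$. The nonzero eigenvalues of $\cC$ are at least $(1+\alpha)^{-1}N^{-2}$, so
\begin{align*}
\|\cA\|_\HS^2=\sum_k|\xi_k|^2\sum_q\cC_q\cC_{q-k}\ges\frac{\Pi_N}{(1+\alpha)^2}\|\pi_K\xi\|_{L^2}^2.
\end{align*}
Since $\|\pi_K\xi\|_{L^\infty}\les T^{1/2}\|\pi_K\xi\|_{L^2}$, it follows that
\begin{align}\label{theta}
\theta\les(T/\Pi_N)^{1/2}(1+\|\cA\|_\HS)\qquad\text{on }\cG.
\end{align}
The inequality $\log(1+\omega^2)\ge\omega^2/(1+\omega^2)$ and the spectral theorem give
\begin{align*}
|\Phi|\le\exp\big(-Y^2/(1+\theta^2)\big).
\end{align*}
By \eqref{theta}, this is at most $e^{-T^2/2}$ on $\cG\cap\{Y>T\}$. So the complement of $\cG\cap\{Y\le T\}$ contributes at most $2e^{-T^2/2}$ to $\E|\Phi|$ and to $\E e^{-Y^2}$. This is negligible compared with \eqref{lower}.

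On $\cG\cap\{Y\le T\}$ we have $\theta\les T^{3/2}N^{-1/2}$, and Taylor expansion gives
\begin{align*}
\Phi=\exp\big(i\xi_0(|z|^2-t)-Y^2+O(\theta T^2)\big),\qquad\theta T^2=o(1).
\end{align*}
In particular, $\E|\Phi|=(1+o(1))Z_0$ when $g=0$. As $|\Phi|$ is largest when $g=0$, this proves (i).

Under the assumptions of (ii), the phase is at most $\theta N^{1/4}=o(1)$. Hence $Z(z,f)=(1+o(1))\E e^{-Y^2}$, and (ii) follows from \eqref{lower}. Under the assumptions of (iii), \eqref{theta} gives, on $\cG\cap\{\|\cA\|_\HS\le T\}$,
\begin{align*}
\|g-\cC^{1/2}f\|_{L^2}\le(1+\alpha)^{1/2}|z|\,\theta\les T^{3/2}\Pi_N^{-1/8}=o(1).
\end{align*}
The complement of this event is negligible for both $Z_0$ and $\E e^{-Y^2}$, as before. This proves (iii).
\end{proof}

\subsection{Convergence and non-convergence}

\begin{proof}[Proof of Theorem \ref{THM:main} for $d\ge5$]
Suppose first that $b\in(0,\infty]$. Then $t=0$ and $\alpha\ges1$ for large $N$. By Lemma \ref{LEM:HS}\,(i) and (iii), the region $(1+\alpha)|z|^2>N^{1/4}$ has $\rho_N$-measure $o(1)$, and
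\begin{align}\label{char}
\int e^{2i\re\jb{f,u}}d\rho_N=\exp\big(-\jb{f,(\alpha-\Delta)^{-1}\pi_Nf}\big)+o(1)
\end{align}
uniformly on bounded subsets of $L^2$. By \eqref{alpha}, the finite-dimensional marginals of $\rho_N$ converge to those of $\mu_{\sqrt b}$, or to those of $\delta_0$ if $b=\infty$.

To prove tightness, let $d/2<s'<s$ and $\eps>0$. Average \eqref{char} over $f=\sqrt\eps\sum_n\jb{n}^{-s'}g_ne_n$, which lies in $L^2$ almost surely. This gives
\begin{align*}
\liminf_{N\to\infty}\int e^{-\eps\|u\|_{H^{-s'}}^2}d\rho_N\ge1-C\eps.
\end{align*}
So $\limsup_N\rho_N(\|u\|_{H^{-s'}}^2>\eps^{-1})\les\eps$, and $\rho_N$ is tight on $H^{-s}$. This proves (i) and (ii).

Now let $b\le0$, so that $\alpha\to0$. We show that $\rho_N(|z|^2\le R)\to0$ for every fixed $R$, which proves (iii). By passing to subsequences, we may treat the following two cases separately.

\smallskip
\noindent\textbf{Case 1: $t\le\Pi_N^{3/4}$.}
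Fix $R'>0$. On the annulus $t\le|z|^2\le t+R'$, the function $e^{-\alpha|z|^2}Z(z,0)$ equals $(1+o(1))Z_0$, by Lemma \ref{LEM:HS}\,(iii) and $\alpha t=0$. It is at most $(1+o(1))Z_0$ everywhere. Hence $\limsup_N\rho_N(|z|^2\le R)\le R/R'$, and $R'$ is arbitrary.

\smallskip
\noindent\textbf{Case 2: $t>\Pi_N^{3/4}$.}
Here $\alpha=0$. Since $\tr\cC^2\les\Pi_N$, the variable $\exp\big(\Pi_N^{-1/2}(\|u'\|_{L^2}^2-\sigma(0))\big)$ has bounded mean under $\gamma$. Keeping only the zero mode of the interaction, we obtain for $|z|^2\le R$
\begin{align}\label{up}
Z(z,0)\le\gamma\big(\|u'\|_{L^2}^2-\sigma(0)\ge t/2\big)+e^{-ct^2}\les\exp\big(-\tfrac12t\,\Pi_N^{-1/2}\big).
\end{align}
If $t\le N^{2d}$, Lemma \ref{LEM:HS}\,(ii) gives $\int Z(z,0)dz\ges e^{-T^{3/2}}$. This is much larger than \eqref{up}, because $t\,\Pi_N^{-1/2}\ges N^{1/4}$.

If $t>N^{2d}$, restrict the integral to $\big||z|^2-\sigma(0)-t\big|\le1$ and to $|u_n'|\le t^{-2}$ for all $n$. The interaction is bounded there, so $\int Z(z,0)dz\ge t^{-CN^d}$. This is again much larger than \eqref{up}, because $N^d\log t\le t^{1/2}\log t$ and $t\,\Pi_N^{-1/2}\ges t^{3/4}$.
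\end{proof}

\end{document}
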